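# Sparse adders and sharper lower bounds for hub labeling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosowski, Uznański and Viennot proved that some graphs of maximum degree 3 need hub labels of average size $n/2^{O(\sqrt{\log n})}$. We strengthen this theorem in two ways. With polynomially bounded edge lengths, we raise the bound to $\Omega(n/\log^2 n)$, which is optimal up to one logarithmic factor. For unweighted graphs, we prove the bound $n/2^{1.056\sqrt{\log n}}$, whereas their proof gives the constant $5.66$. Both results use a graph of size $s\cdot\mathrm{polylog}\,s$ whose shortest paths add integers less than $s$. We also improve their Ruzsa–Szemerédi upper bound and, for weighted graphs, their reduction from Sum-Index.

## 1. Introduction

Graphs are undirected and have positive integer edge lengths. *Subcubic* means of maximum degree at most 3. Logarithms are binary, and $[s]=\{0,\dots,s-1\}$.

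A *hub labeling* [CHKZ] assigns a vertex set $S_v$ to each vertex $v$ so that, for all $u,v$ in the same component, $S_u\cap S_v$ meets a shortest $u$–$v$ path. Its *total size* is $\sum_v|S_v|$, and its *average size* is the total divided by the number of vertices. Let $\mathrm{hub}(n,W)$ be the maximum, over connected subcubic $n$-vertex graphs with lengths in $\{1,\dots,W\}$, of the least average size of a hub labeling.

### Previous results

The main theorem of Kosowski, Uznański and Viennot [KUV] is
$$\mathrm{hub}(n,1)\ \ge\ n/2^{O(\sqrt{\log n})}.\tag{1}$$
Their graph is built on a grid $[s]^d$. Up to lower-order factors their proof loses $s^82^d$, so its best constant in (1) is $4\sqrt2\approx5.66$.

Allowing large lengths does not change the form of their bound. Each coordinate is updated through a complete bipartite graph $K_{s,s}$, so a loss of $s\,2^{\Omega(d)}\ge 2^{\Omega(\sqrt{\log n})}$ remains.

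To my knowledge, (1) was the best lower bound for every $W$. Wang [W] lists it as the strongest bound for sparse graphs in November 2026. Kopelowitz, Korin and Roditty [KKR] extend the approach to approximate distances, with a loss of the same type on graphs with $n^{1+1/k}$ edges.

Gawrychowski, Kosowski and Uznański [GKU] proved the upper bound $O(n/\log n)$ for sparse graphs. For unweighted sparse graphs, [KUV] also proved $O(n/\mathrm{RS}(n)^{1/7})$, and their proof yields the exponent $1/6-o(1)$. Here $n^2/\mathrm{RS}(n)$ is the maximum number of edges of an $n$-vertex graph whose edges can be partitioned into at most $n$ induced matchings. Behrend's construction [B] gives $\mathrm{RS}(n)\le2^{O(\sqrt{\log n})}$, and only the constant in this exponent has been improved (see [H]).

### New results

**Theorem 1.** For all large $n$ and all $W\ge2$,
$$\mathrm{hub}(n,W)\ \ge\ \frac{n}{\log^2n}\cdot2^{-O(1+\log n/\log W)}.$$
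In particular, $\mathrm{hub}(n,W)=\Omega_\epsilon(n/\log^2n)$ whenever $W\ge n^\epsilon$.

The upper bound $O(n/\log n)$ holds for all $W$ (Section 4). Thus, for polynomial lengths, the optimal size is $n/(\log n)^{\Theta(1)}$. The form $n/2^{(\log n)^c}$ that [KUV] suggest for unweighted graphs therefore fails for weighted ones. Taking $W=2^{\sqrt{\log n}}$ in our construction and subdividing edges recovers (1). A more careful construction gives a stronger bound.

**Theorem 2.** Let $\gamma=\log(4/e)$, so that $\sqrt{2\gamma}=1.0557\ldots$. Then
$$\mathrm{hub}(n,1)\ \ge\ n\cdot2^{-(\sqrt{2\gamma}+o(1))\sqrt{\log n}}.$$

**Theorem 3.** Every unweighted graph with $n$ vertices and $O(n)$ edges has a hub labeling of average size
$$O\!\left(n\,\frac{(\log \mathrm{RS}(n))^{2/3}}{\mathrm{RS}(n)^{1/3}}\right).$$

In the *Sum-Index* problem, Alice knows $(S,x)$ and Bob knows $(S,y)$, where $S\in\{0,1\}^n$ and $x,y\in[n]$. Each sends one message to a referee, who must output $S_{(x+y)\bmod n}$. Let $\mathrm{SI}(n)$ be its deterministic communication complexity.

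**Theorem 4.** Every exact distance labeling scheme, with an arbitrary decoder, for subcubic $n$-vertex graphs with lengths at most $n^3$ has maximum label length $\Omega(\mathrm{SI}(n)/\log^3n)$ bits.

The reduction in [KUV] loses $2^{\Theta(\sqrt{\log n})}$, with or without lengths.

Two gaps remain. For weighted graphs, the upper and lower bounds differ by a factor $\log n$. For unweighted graphs, Theorem 2 improves the constant in the exponent but not its order. As in [KUV], Theorem 3 shows that improving the order would give $\mathrm{RS}(n)=2^{o(\sqrt{\log n})}$, beating Behrend's construction.

### Method and credit

The quadratic $b^2-2b(a+c)$ is minimized at $b=a+c$. Charging the cost $-2ab$ directly takes an edge for each pair $(a,b)$. We instead write $b$ one bit at a time while erasing $a$, as in a butterfly network. Bit $j$ of $b$ then sees only a rounded value of $a$.

The resulting error can be large. However, when two candidates for $b$ are compared, the errors of their common leading bits cancel. If $a+c$ is not close to a dyadic boundary, the remaining error cannot move the minimum.

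Quadratic costs and coordinate-by-coordinate routing come from [KUV], building on [B, AMS]. Using Gaussians instead of cubes is in the spirit of [E, H]. Theorem 2 also varies the scales of the coordinates, so that long edges occur only where the graph is narrow. Theorems 3 and 4 refine the corresponding arguments of [KUV], and Theorem 4 uses a covering by shifts, as in [KKR].

## 2. A sparse adder

Let $s=2^k$, let $q\ge2$ be a power of two, and let $\lambda\in\{2,3\}$. Put
$$Q=\begin{cases}8q^2&\text{if }\lambda=2,\\ 8q&\text{if }\lambda=3,\end{cases}\qquad J=k+\log Q.$$
The choice $\lambda=3$ will give fewer vertices, and $\lambda=2$ will give shorter edges.

Call $m\in[s]$ *safe* if
$$|t-\tfrac12-m|\ \ge\ 2^j/q\qquad\text{for all }j\in[k]\text{ and all }t\in2^j\mathbb Z.$$
Call $(a,c)\in[s]^2$ *good* if $a+c$ lies in $[s]$ and is safe.

**Lemma 5.** At most $4ks/q$ elements of $[s]$ are unsafe.

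*Proof.* Fix $j$ and put $x=2^j/q$. If $x\le1/2$, the condition for $j$ always holds. Otherwise it fails for at most $2x+1\le4x$ residues modulo $2^j$, hence for at most $4s/q$ values of $m$. ∎

### The cost function

For $0\le j\le J$, let $r_j=\max(1,2^j/Q)$. For an integer $x$, let $x^{(j)}=r_j\lfloor x/r_j\rfloor$. Then
$$r_0=1,\qquad r_J=s,\qquad r_{j+1}/r_j\in\{1,2\},\qquad 0\le x-x^{(j)}<2^j/Q.$$
Write $b\in[s]$ in binary as $b=\sum_{j<k}\varepsilon_j(b)2^j$, and define
$$\sigma(b)=\sum_{j<k}\varepsilon_j(b)\lambda^j,\qquad \mu(t)=\sigma(t)-\sigma(t-1),\qquad f(b)=\sum_{t=1}^b(2t-1)\mu(t).$$
If $2^j$ is the largest power of two dividing $t$, then $\mu(t)=\lambda^j-\sum_{i<j}\lambda^i$. This equals $1$ for $\lambda=2$ and $(3^j+1)/2$ for $\lambda=3$. Finally, put
$$\Phi_{a,c}(b)=f(b)-2\sum_{j<k}\varepsilon_j(b)\lambda^j\bigl(a^{(j)}+c^{(j)}\bigr).$$

**Lemma 6.** If $(a,c)$ is good, then $m=a+c$ is the unique minimizer of $\Phi_{a,c}$ on $[s]$.

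*Proof.* Without rounding, the function would be
$$F(b)=f(b)-2m\sigma(b)=2\sum_{t=1}^b\mu(t)\bigl(t-\tfrac12-m\bigr).$$
Fix $b\ne m$. Then
$$F(b)-F(m)=2\sum_{\min(b,m)<t\le\max(b,m)}\mu(t)\,\bigl|t-\tfrac12-m\bigr|.\tag{2}$$
Let $j$ be the highest bit in which $b$ and $m$ differ. Obtain $t^*$ from $\max(b,m)$ by clearing all bits below $j$. Then $t^*$ occurs in the sum (2) and is an odd multiple of $2^j$. Since $m$ is safe, $|t^*-\frac12-m|\ge2^j/q$.

For $\lambda=3$, the term $t^*$ alone contributes at least $6^j/q$. For $\lambda=2$, the right side of (2) equals $(b-m)^2$. This is at least $4^j/q^2$, because $t^*-\frac12$ lies between $b$ and $m$. In both cases,
$$F(b)-F(m)\ \ge\ 8(2\lambda)^j/Q.\tag{3}$$

The rounding error is
$$\Phi_{a,c}(b)-F(b)=2\sum_{i<k}\varepsilon_i(b)\lambda^ie_i,\qquad\text{where } e_i=m-a^{(i)}-c^{(i)}\in[0,\,2^{i+1}/Q).$$
The numbers $e_i$ do not depend on $b$, and the bits of $b$ and $m$ above $j$ agree. So the errors at $b$ and at $m$ differ by at most
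$$\frac4Q\sum_{i\le j}(2\lambda)^i<\frac{8(2\lambda)^j}{Q}.$$
With (3), this gives $\Phi_{a,c}(b)>\Phi_{a,c}(m)$. ∎

### The graph

**Lemma 7 (adder).** There is a subcubic graph $H=H^-\cup H^+$ with $O(JQs)$ vertices, lengths $O(Js\lambda^k)$, and distinct *terminals* $A(t),B(t),C(t)$ for $t\in[s]$, such that:

1. $H^-$ and $H^+$ share exactly the $B$-terminals. The $A$- and $B$-terminals are leaves of $H^-$, and the $B$- and $C$-terminals are leaves of $H^+$.
2. If $(a,c)$ is good, the shortest $A(a)$–$C(c)$ path is unique. It runs in $H^-$ to $B(a+c)$ and then in $H^+$, and it contains no other terminals.

*Proof.* For $0\le j\le J$, take a layer
$$L_j=\{(x,y):x\in[s],\ r_j\mid x,\ 0\le y<2^{\min(j,k)}\}.$$
It has at most $2^js/r_j\le Qs$ vertices. Join $(x,y)\in L_j$ to
$$(x^{(j+1)},\,y+\varepsilon2^j)\in L_{j+1}$$
by an edge of *cost* $-2\varepsilon\lambda^jx$. Here $\varepsilon\in\{0,1\}$ if $j<k$, and $\varepsilon=0$ otherwise.

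Each vertex has at most two neighbors in each adjacent layer. There is exactly one forward path from $(a,0)\in L_0$ to $(0,b)\in L_J$. Its vertex in $L_j$ is $(a^{(j)},b\bmod2^j)$, and its cost is $-2\sum_j\varepsilon_j(b)\lambda^ja^{(j)}$.

Split each vertex into an entrance, which keeps its backward edges, and an exit, which keeps its forward edges. Join the two by an edge of cost zero. The graph is now subcubic.

Take two copies $H^-$ and $H^+$. For each $b$, identify the two exits of $(0,b)\in L_J$ and call the result $B(b)$. Call the entrance of $(t,0)\in L_0$ $A(t)$ in $H^-$ and $C(t)$ in $H^+$. Change the cost of the $H^-$-edge at $B(b)$ to $f(b)$.

The resulting graph is layered, with $\ell=4J+2$ steps from the $A$-terminals to the $C$-terminals. For each $b$, exactly one $\ell$-edge path joins $A(a)$ to $C(c)$ through $B(b)$, and its cost is $\Phi_{a,c}(b)$. Every other $A(a)$–$C(c)$ path has more edges.

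All costs have absolute value at most $M=2s\lambda^k$. Give each edge the length $(2\ell+2)M$ plus its cost. An $\ell$-edge path has length at most $\ell(2\ell+3)M$. A path with more edges has length at least $(\ell+1)(2\ell+1)M$, which is larger. Property 2 now follows from Lemma 6. ∎

We use two choices of parameters.

**Small adder.** Take $\lambda=3$ and $16k\le q<32k$. There are absolute constants $\kappa,k_0$ such that, for $k\ge k_0$, the adder has at most $\kappa k^2s$ vertices and lengths $O(k6^k)\le s^3$. At most $s/4$ sums are unsafe. Each safe $m$ gives $m+1$ good pairs, so there are at least $\sum_{i=1}^{3s/4}i\ge s^2/4$ good pairs.

**Short adder.** Take $\lambda=2$. The sum of all edge lengths is $O(J^2q^2s^3)$.

## 3. Combining adders and counting hubs

Let $H_1,\dots,H_d$ be adders, possibly with different parameters. Let $T$ be a nonempty set of pairs $(a,c)\in\mathbb Z^d\times\mathbb Z^d$ such that each $(a_i,c_i)$ is good for $H_i$. We always write $b=a+c$.

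Consider the Cartesian product of the $H_i$. Each of its edges moves one coordinate along an edge of the corresponding factor and has that edge's length. Write $A(a)=(A(a_1),\dots,A(a_d))$, and define $B(b)$ and $C(c)$ similarly.

For $(a,c)\in T$, define a path $P_{a,c}$ from the *source* $A(a)$ to the *sink* $C(c)$, using the paths of Lemma 7:

- In stages $1^-,\dots,d^-$, in this order, stage $i^-$ moves coordinate $i$ from $A(a_i)$ to $B(b_i)$.
- Then, in stages $d^+,\dots,1^+$, stage $i^+$ moves coordinate $i$ from $B(b_i)$ to $C(c_i)$.

Let $G_T$ be the union of these paths, and put
$$K_i=\bigl|\{(b_{<i},a_{>i}):(a,c)\in T\}\bigr|+\bigl|\{(b_{<i},c_{>i}):(a,c)\in T\}\bigr|.$$
The edges of stages $i^-$ and $i^+$ lie in at most $K_i$ copies of $H_i$.

**Lemma 8.** $G_T$ is subcubic, and its sources and sinks are leaves. Each $P_{a,c}$ is the unique shortest path between its ends in $G_T$.

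*Proof.* If coordinate $i$ of a vertex is not a terminal, every incident edge moves coordinate $i$, so the degree is at most 3. Any other vertex has terminal pattern $B^iA^{d-i}$ or $B^iC^{d-i}$. It belongs to at most two stages, and to only one if it is a source or sink. By Lemma 7(1), it has at most one edge in each stage.

The length of a path in the product is the sum of the lengths of its coordinate projections. Hence $P_{a,c}$ is shortest. By Lemma 7(2), any equally short path with the same ends has the same projections.

For $i<j$, an edge of $G_T$ can move coordinate $j$ only while coordinate $i$ is at a $B$-terminal. So all moves of coordinate $j$ come after the $H_i^-$-moves and before the $H_i^+$-moves. This forces the order of all moves. ∎

We allow three further operations, in this order:

1. For some $r\ge1$, attach a pendant path of $r-1$ unit edges to each source and sink.
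2. Optionally, subdivide all edges into unit edges.
3. Join the components in a chain by unit edges between leaves. Then add a pendant path to reach any prescribed larger number of vertices.

Every component has at least two leaves, so step 3 is possible. The operations keep the graph subcubic and preserve the uniqueness of the shortest paths above.

**Lemma 9.** Every hub labeling of the resulting graph has total size at least $r|T|$.

*Proof.* Fix $(a,c)\in T$ and $t\in[r]$. Let $u$ and $v$ be the vertices at depth $t$ on the pendant paths at $A(a)$ and $C(c)$. Their unique shortest path contains some $z\in S_u\cap S_v$. If $z$ is at or after $B(b)$, charge $(a,c,t)$ to the entry $z\in S_u$. Otherwise, charge it to $z\in S_v$.

A charged entry $z\in S_u$ determines $a$ and $t$ through $u$. The shortest $u$–$z$ path is unique, being part of a unique shortest path. It contains exactly one vertex with pattern $B^d$, namely $B(b)$. So the entry also determines $c=b-a$. The same argument applies to $z\in S_v$. Thus no entry is charged twice. ∎

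## 4. Proof of Theorem 1

Put
$$L=\log n,\qquad N=\frac{n}{(2\kappa+2)L^2},\qquad d=\left\lceil\frac{3L}{\log W}\right\rceil,\qquad k=\left\lfloor\frac{\log N}{d}\right\rfloor,\qquad s=2^k.$$
If $k<k_0$, then $d=\Omega(\log n)$. The claimed bound is then at most 1 for a suitable implied constant, and there is nothing to prove.

Otherwise, use $d$ copies of the small adder. Their lengths are at most $s^3\le W$. Also $N/2^d\le s^d\le N$ and $dk^2\le L^2$.

Let $T$ consist of all pairs that are good in every coordinate. Then
$$|T|\ge(s^2/4)^d\ge N^2/16^d.$$
Since $K_i\le2s^{d-1}$, the graph $G_T$ has at most $2\kappa dk^2s^d\le2\kappa L^2N$ vertices. Taking $r=\lceil L^2\rceil$ adds at most $2L^2N$ vertices, so we can pad to exactly $n$ vertices. By Lemma 9,
$$\mathrm{hub}(n,W)\ \ge\ \frac{L^2N^2}{16^d\,n}=\frac{n}{(2\kappa+2)^2\,16^d\log^2n}.\qquad∎$$

For completeness, here is a standard proof that the bound $O(n/\log n)$ of [GKU] holds for every $W$. Break ties between shortest paths by a small perturbation of the lengths, and rank the vertices at random. Put $z$ in $S_u$ if $z$ has the least rank on the shortest $u$–$z$ path. The vertex of least rank on the shortest $u$–$v$ path is then a common hub.

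In a subcubic graph, only $O(\sqrt n)$ vertices are within $\frac12\log n$ edges of $u$. Every other vertex lies in $S_u$ with probability at most $2/\log n$.

## 5. Proof of Theorem 2

Subdividing a short adder of side $s_i$ costs a factor of about $s_i^2$. We choose the ranges of $a_i$ and $b_i$ so that the graph is narrower by that same factor during stages $i^\pm$. All asymptotics below are as $d\to\infty$, uniformly in $i$.

### Scales

For $1\le i\le d$, let
$$\rho_i=\sqrt{\frac{4i}{d+i}},\qquad p_0=1,\qquad p_i=\rho_1\cdots\rho_i=2^i\binom{d+i}{i}^{-1/2}.$$
The $\rho_i$ increase and lie in $[d^{-1/2},\sqrt2]$. So $\log p_i$ is convex in $i$, and $p_i\le\max(p_0,p_d)$. We have $1\le p_d\le\sqrt{2d+1}$, and therefore $2^{-d}\le p_i\le d$ for large $d$.

For a parameter $\theta\ge d^4$, put
$$\alpha_i=\theta/\sqrt{p_i},\qquad\beta_i=\rho_i\alpha_i,\qquad N=\prod_{i=1}^d\bigl(\sqrt{2\pi e}\,\alpha_i\bigr).$$
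Then $\alpha_i,\beta_i\ge d^3$. A Riemann sum gives
$$\sum_{i=1}^d\log p_i=\sum_{j=1}^d(d-j+1)\log\rho_j=\frac{d^2}2\int_0^1(1-t)\log\frac{4t}{1+t}\,dt+o(d^2).$$
With natural logarithms, the integral equals $\ln2-\frac34-(2\ln2-\frac54)=\frac12-\ln2$. In base two it is therefore $-\gamma/2$. Hence, whenever $\theta=2^{o(d)}$,
$$\log N=(\gamma/8+o(1))\,d^2.\tag{4}$$

Every large real $N$ can be obtained with $\theta=2^{o(d)}$. To see this, let $N_d$ be the value at $\theta=d^4$. Choose the largest $d$ with $N_d\le N$, and set $\theta=d^4(N/N_d)^{1/d}$. By (4), $\log(N_{d+1}/N_d)=o(d^2)$, so $\theta=2^{o(d)}$. Fix such a choice.

Let $s_i$ be the power of two in $[8d\alpha_i,16d\alpha_i)$, so that $\log s_i=O(d)$. Let $q$ be the power of two in $[d^4,2d^4)$. Let $H_i$ be the short adder with parameters $s_i$ and $q$. Its total edge length is at most $d^{O(1)}\alpha_i^3$.

### The set of pairs

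Let $(X_i,Z_i)$, for $1\le i\le d$, be independent centered Gaussian pairs. Both entries of pair $i$ have variance $\alpha_i^2$, and their correlation is $\rho_i^2/2-1$. Then $Y_i=X_i+Z_i$ has variance $\beta_i^2$. The covariance matrix of the pair has determinant $\Delta_i^2$, where
$$\Delta_i=\alpha_i^2\rho_i\sqrt{1-\rho_i^2/4}=\alpha_i^2\rho_i\sqrt{\frac d{d+i}}.$$
Set
$$a_i=\lfloor X_i\rfloor+s_i/4,\qquad c_i=\lfloor Z_i\rfloor+s_i/4,\qquad b_i=a_i+c_i.$$
Let $E\subseteq\mathbb R^{2d}$ be the set of outcomes $(X,Z)$ satisfying the following four conditions. Each fails with probability $o(1)$.

**(a)** *$|X_i|,|Z_i|\le d\alpha_i$ for all $i$.* By Chebyshev's inequality, this fails with probability at most $2/d$. It implies $a_i,c_i\in[s_i/2]$, and so $b_i\in[s_i]$.

**(b)** *No $b_i$ is an unsafe element of $[s_i]$.* A given value of $b_i$ confines $Y_i$ to an interval of length 2, so it has probability at most $1/\beta_i$. By Lemma 5, the failure probability is at most
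$$\sum_i\frac{4s_i\log s_i}{q\beta_i}=O(d^{7/2}/q)=o(1).$$

**(c)** *For each $0\le i\le d$, the vector*
$$(Y_1/\beta_1,\dots,Y_i/\beta_i,\ X_{i+1}/\alpha_{i+1},\dots,X_d/\alpha_d)$$
*and its analogue with $Z$ in place of $X$ have norm at most $\sqrt d+\log d$.* Each of these vectors is standard Gaussian in $\mathbb R^d$. By Gaussian concentration, the failure probability is at most $2(d+1)e^{-(\log d)^2/2}$.

**(d)** *The joint density at $(X,Z)$ is at most $e^{-d+d^{2/3}}\prod_i(2\pi\Delta_i)^{-1}$.* The density equals $e^{-\chi/2}\prod_i(2\pi\Delta_i)^{-1}$, where $\chi$ is chi-squared with mean $2d$ and variance $4d$. Chebyshev's inequality bounds the failure probability by $d^{-1/3}$.

Let $T$ be the set of pairs $(a,c)$ arising from outcomes in $E$. By (a) and (b), they are good in every coordinate.

The set $E$ is covered by $|T|$ unit cubes and has probability at least $1/2$. By (d),
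$$|T|\ \ge\ \mathrm{vol}(E)\ \ge\ \tfrac12e^{d-d^{2/3}}\prod_i(2\pi\Delta_i)=\tfrac12e^{-d^{2/3}}N^2p_d\left(\frac{d^d\,d!}{(2d)!}\right)^{1/2}.$$
Stirling's formula gives $d^dd!/(2d)!=\Theta((e/4)^d)$. Thus
$$|T|\ \ge\ N^2\,2^{-\gamma d/2-o(d)}.\tag{5}$$

### The size of the graph

For $\tau>0$ we have $\sum_{z\in\mathbb Z}e^{-z^2/(2\tau^2)}\le1+\sqrt{2\pi}\,\tau$. So the number of integer vectors $z$ with $\sum_jz_j^2/\tau_j^2\le R$ is at most
$$e^{R/2}\prod_j\bigl(1+\sqrt{2\pi}\,\tau_j\bigr).\tag{6}$$

Rounding changes each normalized coordinate in (c) by at most $2/d^3$. Therefore every $(a,c)\in T$ satisfies
$$\sum_{j<i}\frac{(b_j-s_j/2)^2}{\beta_j^2}+\sum_{j>i}\frac{(a_j-s_j/4)^2}{\alpha_j^2}\ \le\ d+o(d),$$
and the same holds with $c$ in place of $a$. Since all scales are at least $d^3$, (6) gives
$$K_i\ \le\ 2^{o(d)}\,Np_{i-1}/\alpha_i.$$
The total edge length of stages $i^\pm$ is thus at most
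$$K_i\,d^{O(1)}\alpha_i^3\ \le\ 2^{o(d)}Np_{i-1}\alpha_i^2=2^{o(d)}N\theta^2/\rho_i=2^{o(d)}N.$$

Take $r=1$ and subdivide all edges. The resulting unweighted subcubic graph has at most $2^{o(d)}N=N2^{o(\sqrt{\log N})}$ vertices. By Lemma 9, (4) and (5), all its hub labelings have total size at least
$$N^2\,2^{-(\sqrt{2\gamma}+o(1))\sqrt{\log N}}.$$
For fixed $\epsilon>0$ and large $n$, choose $N=n2^{-\epsilon\sqrt{\log n}}$ and pad to $n$ vertices. The average size is then at least $n2^{-(\sqrt{2\gamma}+2\epsilon+o(1))\sqrt{\log n}}$. Since $\epsilon$ is arbitrary, Theorem 2 follows. ∎

## 6. Proof of Theorem 3

We may assume $n$ is large. A graph on $2n$ vertices whose edges are partitioned into $t$ induced matchings has
$$O\bigl((1+t/n)\,n^2/\mathrm{RS}(n)\bigr)\tag{7}$$
edges. Indeed, split the vertices into five parts of size at most $n/2$, and the matchings into groups of at most $n$. Then apply the definition of $\mathrm{RS}$ to each group on each union of two parts.

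Give each vertex $z$ of the input graph the weight $\omega(z)=1+\deg z$. The total weight is $O(n)$. For $u,v$ in the same component, let $I(u,v)$ be the set of vertices on shortest $u$–$v$ paths. Fix an integer $D\ge2$. Call $(u,v)$ *heavy* if $I(u,v)$ has weight more than $D$, and *light* otherwise. Start with $S_v=\{v\}$ for all $v$.

**Heavy pairs.** Sample each $z$ independently with probability $\min(1,\omega(z)\ln D/D)$, and add the sample to every label. For a heavy pair, the sample misses $I(u,v)$ with probability at most $1/D$. In that case, add $v$ to $S_u$. The expected number of added entries is $O(n^2\log D/D)$.

**Light pairs.** For each $z$, form the bipartite graph on two copies of the vertex set whose edges are the light pairs $(u,v)$ with $z\in I(u,v)$. Choose a maximal matching $M_z$ in it. For each $(u,v)\in M_z$, add the closed neighborhood $N[z]$ to both $S_u$ and $S_v$.

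This covers every light pair $(u,v)$. By maximality, each $z$ on a fixed shortest $u$–$v$ path satisfies $N[z]\subseteq S_u$ or $N[z]\subseteq S_v$. If one alternative holds along the whole path, then $v$ or $u$ is a common hub. Otherwise, two consecutive vertices satisfy different alternatives, and both are common hubs.

This step adds at most $2\sum_z\omega(z)|M_z|$ entries. To bound the sum, form a new random set $R$. Include each $z$ of weight at most $D$ independently, with probability $\omega(z)/(2D)$. *Keep* a pair $(u,v)\in M_z$ if $R\cap I(u,v)=\{z\}$. As the pair is light, this has probability at least $\omega(z)/(4D)$. A pair can be kept for at most one $z$.

For $\ell<D$, let $\Gamma_\ell$ be the bipartite graph of kept pairs at distance $\ell$. Partition its edges according to $(z,\mathrm{dist}(u,z))$. This gives at most $D|R|$ matchings.

Each of these matchings is induced. Suppose $(u,v)$ and $(u',v')$ are in the same class, and $(u,v')\in\Gamma_\ell$. Then
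$$\mathrm{dist}(u,z)+\mathrm{dist}(z,v')=\ell=\mathrm{dist}(u,v'),$$
so $z\in R\cap I(u,v')$. Hence $(u,v')$ was kept as an edge of $M_z$. Since $M_z$ is a matching, $(u,v)=(u',v')$.

Now apply (7) to each $\Gamma_\ell$ and use $\mathbb E|R|=O(n/D)$. This gives
$$\frac1{4D}\sum_z\omega(z)|M_z|\ \le\ \mathbb E\sum_{\ell<D}|E(\Gamma_\ell)|=O\!\left(\frac{Dn^2}{\mathrm{RS}(n)}\right).$$
So some hub labeling has total size
$$O\bigl(n+n^2\log D/D+D^2n^2/\mathrm{RS}(n)\bigr).$$
Take $D=\lceil(\mathrm{RS}(n)\log\mathrm{RS}(n))^{1/3}\rceil$. ∎

## 7. Proof of Theorem 4

Suppose labels of $\Lambda$ bits suffice. Take a small adder with $s=2^k=\Theta(n/\log^2n)$, padded to $n$ vertices.

Given $w\in\{0,1\}^s$, double all lengths and, for each $b$, add $w_b$ to one edge at $B(b)$. The lengths remain at most $n^3$. For a good pair $(a,c)$ at original distance $\delta$, the original shortest path now has length $2\delta+w_{a+c}$. Every other path has length at least $2\delta+2$. So the labels of $A(a)$ and $C(c)$ reveal $w_{a+c}$ as the parity of the distance.

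For each $m\in[s/2]$, a uniform $t\in[s/2]$ makes $m+t$ safe with probability at least $1/2$. By a union bound, there is a set $U\subseteq[s/2]$ of at most $k$ shifts such that every $m\in[s/2]$ has $m+t$ safe for some $t\in U$.

Let $g=\lceil4n/s\rceil$. Write the Sum-Index inputs as $x=ga+x_0$ and $y=gc+y_0$, with $x_0,y_0\in[g]$ and $a,c\in[s/4]$. For every $t\in U$ and $j\in[2g]$, both players compute the same labeling of the graph defined by
$$w_b=S_{(g(b-t)+j)\bmod n}.$$
Alice sends $x$ and, for each of these graphs, the label of $A(a+t)$. Bob sends $y$ and the labels of $C(c)$.

The referee chooses $j=x_0+y_0$ and a shift $t\in U$ for which $a+c+t$ is safe. The two corresponding labels reveal $w_{a+c+t}=S_{(x+y)\bmod n}$. Therefore
$$\mathrm{SI}(n)=O(gk\Lambda+\log n)=O(\Lambda\log^3n).\qquad∎$$
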